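\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Curves with no bad primes]{Curves with no bad primes\\ over cyclotomic $\Z_\ell$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q_{\infty,\ell}$ be the cyclotomic $\Z_\ell$-extension of $\Q$. Siksek and Visser showed that Shafarevich finiteness fails over $\Q_{\infty,\ell}$, by constructing infinitely many curves of fixed genus whose bad primes lie above $2$ and $\ell$. We show that it can fail with no bad primes at all: there are infinitely many geometric isogeny classes of elliptic curves over $\Q_{\infty,2}$ with good reduction everywhere. For each odd $\ell$ the same holds over the cyclotomic $\Z_\ell$-extension of a suitable totally real field, while over $\Q_{\infty,\ell}$ itself we construct infinitely many curves of fixed genus with good reduction away from $\ell$. We also extend the theorem of Siksek and Visser on isogeny classes of hyperelliptic Jacobians from eight primes $\ell$ to all primes, and to isogenies over $\Qbar$.
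\end{abstract}

\maketitle

\section{Introduction}
Fix a rational prime $\ell$. The field $\Q$ has exactly one Galois extension with group $\Z_\ell$. We call it $\Q_{\infty,\ell}$, and we write $\Q_{n,\ell}$ for its subfield of degree $\ell^n$. For a number field $K$ we put $K_{\infty,\ell}=K\cdot\Q_{\infty,\ell}$, or $K_\infty$ for short. A curve over $K_\infty$ has \textbf{good reduction away from} a set of rational primes if it has a model, over some number field inside $K_\infty$, whose bad primes all lie above that set. If the set is empty we speak of \textbf{good reduction everywhere}.

In several respects $K_\infty$ is expected to behave like a number field. A conjecture of Mazur \cite{Mazur} extends the Mordell--Weil theorem to $K_\infty$, and one of Parshin and Zarhin \cite{ZP} does the same for the Mordell conjecture. For the Tate conjecture the extension is known \cite[Corollary 4.2 and Theorem 4.3]{Zarhin}.

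\begin{theorem}[Zarhin]
Let $A$ be an abelian variety over a number field $K$. Then $V_\ell(A)$ is a semisimple representation of $\Gal(\Qbar/K_{\infty,\ell})$, and its commutant is $\End_{K_{\infty,\ell}}(A)\otimes\Q_\ell$.
\end{theorem}

Over a number field, the curves of a given genus $\ge 2$ with good reduction outside a given finite set are finite in number, and the same is true of elliptic curves. These are theorems of Faltings \cite{Faltings} and Shafarevich. Siksek and Visser \cite{SV} discovered that here the analogy breaks down. They found infinitely many solutions to an $S$-unit equation over $\Q_{\infty,\ell}$ for $\ell\le 7$, and used these and other cyclotomic $S$-units to prove the following.

\begin{theorem}[Siksek and Visser]
In each of the cases below there are infinitely many $\Qbar$-isomorphism classes of curves over $\Q_{\infty,\ell}$ with good reduction away from $2$ and $\ell$.
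\begin{enumerate}[(a)]
\item Elliptic curves with full $2$-torsion, for $\ell\le 7$. If $\ell\le 3$ these have good reduction away from $2$.
\item Hyperelliptic curves of any given genus $g\ge 2$, for $3\le\ell\le 13$.
\item Hyperelliptic curves of genus $\lfloor(\ell-3)/4\rfloor$, for $\ell\ge 11$.
\end{enumerate}
The Jacobians form infinitely many $\Q_{\infty,\ell}$-isogeny classes in case \textup{(a)}, and also in case \textup{(c)} when $\ell\in\{11,23,59,107,167,263,347,359\}$.
\end{theorem}

Our aim is to make the set of bad primes in this theorem as small as possible. The main result is that for $\ell=2$ it can be empty. Write $\zeta_N=\exp(2\pi i/N)$ and
\[
\eta_n=\zeta_{2^{n+2}}+\zeta_{2^{n+2}}^{-1},
\]
so that $\eta_0=0$, $\eta_{n+1}^2=2+\eta_n$ and $\Q_{n,2}=\Q(\eta_n)$.

\begin{thm}\label{thm:two}
Let $n\ge 2$ be even. There is an element $\delta_n\in\Q_{n,2}^\times$ such that the elliptic curve
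\[
\delta_nY^2=X(X^2+4X+\eta_n^2)
\]
has full $2$-torsion and good reduction everywhere over $\Q_{n,2}$. These curves form infinitely many $\Qbar$-isogeny classes. In particular, there are infinitely many $\Qbar$-isomorphism classes of elliptic curves over $\Q_{\infty,2}$ with good reduction everywhere.
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Taking powers gives the same conclusion for principally polarized abelian varieties of any given dimension.
\item Over $\Q_{n,2}$ there is no elliptic curve with full $2$-torsion whose conductor is the prime above $2$; this was shown by Freitas, Kraus and Siksek \cite{FKS1}. Conductor $1$ therefore behaves quite differently.
\item Abelian varieties with good reduction everywhere over $\Q(\zeta_{\ell^n})$ are known to occur as factors of $J_1(\ell^n)$ with primitive character \cite[Chapter 14]{KM}. Their dimensions grow with $n$, so they do not bear on Shafarevich finiteness.
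\end{itemize}

After a finite extension of the base field, the same phenomenon occurs for every $\ell$.

\begin{thm}\label{thm:all}
For every prime $\ell$ there is a totally real number field $K$ such that the elliptic curves over $K_{\infty,\ell}$ with good reduction everywhere form infinitely many $\Qbar$-isogeny classes.
\end{thm}

If we insist on $K=\Q$, then one bad prime is always enough.

\begin{thm}\label{thm:one}
Let $\ell$ be an odd prime. There are infinitely many curves of genus $(\ell^2-1)/4$ over $\Q_{\infty,\ell}$ with good reduction away from $\ell$, whose Jacobians are pairwise non-isogenous over $\Qbar$.
\end{thm}

For hyperelliptic curves we have the following common generalization of cases (b) and (c) above.

\begin{thm}\label{thm:hyp}
Let $g\ge 2$ and let $\ell\le 4g+5$ be a prime. There are infinitely many hyperelliptic curves of genus $g$ over $\Q_{\infty,\ell}$ with good reduction away from $2$ and $\ell$, whose Jacobians are pairwise non-isogenous over $\Qbar$. If $\ell=3$ they can be taken to have good reduction away from $2$.
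\end{thm}

The eight primes in \cite{SV} come from conditions on primitive roots and on the parity of class numbers. We avoid these conditions by means of a general finiteness theorem. Siksek and Visser prove a version of it for $\Q_{\infty,\ell}$-isogeny classes of elliptic curves without complex multiplication, using a theorem of Kato.

\begin{thm}\label{thm:finite}
Let $K$ be a number field, $\ell$ a prime, and $A$ an abelian variety over $\Qbar$. The abelian varieties over $K_{\infty,\ell}$ that are $\Qbar$-isogenous to $A$ form finitely many $\Qbar$-isomorphism classes.
\end{thm}

One would most like to have $K=\Q$ and no bad primes, for every $\ell$. The literal analogue of Theorem~\ref{thm:two} is false.

\begin{prop}\label{prop:obs}
Let $\ell$ be an odd prime with $2^{\ell-1}\not\equiv 1\pmod{\ell^2}$. No elliptic curve over $\Q_{\infty,\ell}$ has both full $2$-torsion and good reduction everywhere.
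\end{prop}

We have not been able to decide whether, for odd $\ell$, some other infinite family of fixed genus over $\Q_{\infty,\ell}$ has good reduction everywhere. Nor do we settle the $S$-unit equation over $\Q_{\infty,\ell}$ for $\ell\ge 11$.

\bigskip

Section~\ref{sec:units} collects the facts about units that we need, and Section~\ref{sec:isog} proves Theorem~\ref{thm:finite}. In Section~\ref{sec:local} we use $3$-torsion to give a criterion for good reduction above $2$. It is applied in Section~\ref{sec:two} to prove Theorem~\ref{thm:two}, and in Section~\ref{sec:odd} to prove Theorem~\ref{thm:all}; the latter section also contains the proof of Proposition~\ref{prop:obs}. Theorems~\ref{thm:one} and~\ref{thm:hyp} are proved in Section~\ref{sec:curves}.

\section{Units and square classes}\label{sec:units}
The first lemma is also the basis of the hyperelliptic construction in \cite{SV}.

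\begin{lem}\label{lem:unit}
Let $p$ be a prime and let $\alpha$, $\beta$ be roots of unity such that neither $\alpha\beta$ nor $\alpha\beta^{-1}$ has $p$-power order. Then $(\alpha+\alpha^{-1})-(\beta+\beta^{-1})$ is a unit at all primes above $p$.
\end{lem}
\begin{proof}
The difference equals $\alpha^{-1}(1-\alpha\beta)(1-\alpha\beta^{-1})$. A root of unity that is congruent to $1$ modulo a prime above $p$ has $p$-power order.
\end{proof}

Let $L$ be a totally real number field. We write $r(L)$ for the $\F_2$-dimension of the group of classes $\delta\in L^\times/(L^\times)^2$ such that $L(\sqrt\delta)/L$ is unramified at all finite primes. For a prime $\fp\mid 2$ of $L$, let $M_\fp$ be the maximal unramified extension of the completion $L_\fp$. Put
\[
U(L)=\OO_L[1/2]^\times/\text{squares},\qquad
W(L)=\prod_{\fp\mid 2}L_\fp^\times/\bigl(L_\fp^\times\cap(M_\fp^\times)^2\bigr),
\]
and let $C(L)$ be the cokernel of the natural map $U(L)\to W(L)$.

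\begin{lem}\label{lem:coker}
$\dim C(L)\le r(L)$.
\end{lem}
\begin{proof}
Let $s$ be the number of primes above $2$. As $L$ is totally real, Dirichlet's unit theorem gives $\dim U(L)=[L:\Q]+s$. The group $L_\fp^\times/(L_\fp^\times)^2$ has dimension $[L_\fp:\Q_2]+2$, and $L_\fp$ has exactly one unramified quadratic extension. So $W(L)$ also has dimension $[L:\Q]+s$, and the kernel and cokernel have equal dimension. If $\delta$ is in the kernel then $L(\sqrt\delta)/L$ is unramified at all finite primes.
\end{proof}

\begin{lem}\label{lem:odd}
If $\ell\in\{2,3,7\}$ then $r(\Q_{n,\ell})=0$ for all $n$.
\end{lem}
\begin{proof}
The totally complex field $\Omega=\Q(\zeta_{\ell^{n+2}})$ contains $\Q_{n,\ell}$ and has odd class number. For $\ell=2$ this is Weber's theorem \cite[Theorem 10.4]{Washington}. For odd $\ell\le 509$, Ichimura and Nakajima \cite{IN} show that the ratio of the class numbers of $\Omega$ and $\Q(\zeta_\ell)$ is odd, and $\Q(\zeta_3)$, $\Q(\zeta_7)$ have class number $1$. A quadratic extension of $\Q_{n,\ell}$ unramified at all finite primes would therefore lie in $\Omega$. This is impossible, as $\ell$ is totally ramified in $\Omega$.
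\end{proof}

\section{Isogeny classes of abelian varieties over $K_{\infty,\ell}$}\label{sec:isog}
In this section we prove Theorem~\ref{thm:finite}. The $\ell$-part of an isogeny is controlled by Zarhin's theorem. For the remaining part we descend to a number field and use the following consequence of the isogeny estimates of Masser and W\"ustholz \cite{MW}; see also \cite[Theorem 5.1]{Orr}.

\begin{theorem}[Masser and W\"ustholz]
Let $A$ be an abelian variety over a number field $K$, and let $c\ge 1$. If $B$ is an abelian variety over an extension of $K$ of degree at most $c$, and is $\Qbar$-isogenous to $A$, then there is a $\Qbar$-isogeny $A\to B$ of degree bounded in terms of $A$, $K$ and $c$. In particular, such $B$ form finitely many $\Qbar$-isomorphism classes.
\end{theorem}

\begin{lem}\label{lem:disjoint}
Let $A/K$ be a semistable abelian variety, and let $N/K$ be the extension generated by its torsion points of order prime to $\ell$. Then $N\cap K_\infty$ is a number field.
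\end{lem}
\begin{proof}
Let $I$ be an inertia group at a prime of $K$ above $\ell$. For $p\ne\ell$ it acts unipotently on $T_p(A)$, and so through a pro-$p$ group. Its image in $\Gal(N/K)$ thus has order prime to $\ell$, and its image in the pro-$\ell$ group $\Gal((N\cap K_\infty)/K)$ is trivial. But $I$ has open image in $\Gal(K_\infty/K)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:finite}}
We are free to enlarge $K$. So suppose that $A$ is defined and semistable over $K$, and that $A[3]\subset A(K)$. Replacing $K$ by the number field of Lemma~\ref{lem:disjoint}, we may also suppose that $G=\Gal(\Qbar/K_\infty)$ surjects onto $\Gal(N/K)$. By a theorem of Silverberg \cite{Silverberg}, all homomorphisms between two abelian varieties in characteristic $0$ are defined over the field generated by their $3$-torsion points. In particular all endomorphisms of $A$ are defined over $K$.

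Put $D=\End(A)\otimes\Q$, $T=\prod_pT_p(A)$ and $V=T\otimes\Q$, so that $V/T$ is the torsion subgroup of $A(\Qbar)$. By a lattice we mean a compact open subgroup $\Lambda=\prod_p\Lambda_p$ of $V$. For $\Lambda\supseteq T$ write $A_\Lambda=A/(\Lambda/T)$. Two such quotients are $\Qbar$-isomorphic if and only if their lattices lie in the same $D^\times$-orbit.

Let $B/K_\infty$ admit a $\Qbar$-isogeny from $A$. The isogeny is defined over $K_\infty(B[3])$. Hence $B\cong A_\Lambda$ over $\Qbar$, where $\Lambda\supseteq T$ is stable under an open subgroup of $G$ of index at most $c=\#\GL_{2\dim A}(\F_3)$. We must show that these $\Lambda$ lie in finitely many $D^\times$-orbits.

First let $\Lambda'=T_\ell(A)\times\prod_{p\ne\ell}\Lambda_p$. The group $\Lambda'/T$ is contained in $A(N)$ and has at most $c$ conjugates under $G$, hence at most $c$ conjugates over $K$. So $A_{\Lambda'}$ is defined over an extension of $K$ of degree at most $c$. By the theorem of Masser and W\"ustholz, the families $(\Lambda_p)_{p\ne\ell}$ lie in finitely many $D^\times$-orbits.

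Next consider $\Lambda_\ell$. The image of $G$ in $\GL(T_\ell(A))$ is a compact $\ell$-adic Lie group, so it has finitely many open subgroups of index at most $c$. Their intersection $\Gamma$ stabilizes all the $\Lambda_\ell$, and is the image of $\Gal(\Qbar/K'_\infty)$ for some number field $K'\supseteq K$. Let $R$ be the $\Z_\ell$-span of $\Gamma$. By Zarhin's theorem, $R$ is an order in a semisimple algebra whose commutant on $V_\ell(A)$ is $D_\ell=D\otimes\Q_\ell$. Choose a maximal order $R'\supseteq R$ and an integer $k$ with $\ell^kR'\subseteq R$. Then
\[
\ell^kR'\Lambda_\ell\subseteq\Lambda_\ell\subseteq R'\Lambda_\ell .
\]
All full $R'$-lattices in $V_\ell(A)$ are isomorphic \cite[\S 18]{Reiner}, so they form a single $D_\ell^\times$-orbit. Therefore the $\Lambda_\ell$ lie in finitely many $D_\ell^\times$-orbits.

Together, the last two paragraphs show that the $\Lambda$ lie in finitely many orbits of the finite id\`ele group $\widehat D^\times$. The stabilizer $P$ of a lattice is compact and open in $\widehat D^\times$, and so the class set $D^\times\backslash\widehat D^\times/P$ is finite \cite[Theorem 5.1]{Borel}. Each $\widehat D^\times$-orbit is thus a finite union of $D^\times$-orbits. \qed

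\begin{cor}\label{cor:isog}
If a collection of curves of genus $g\ge 1$ over $K_{\infty,\ell}$ meets infinitely many $\Qbar$-isomorphism classes, then the Jacobians meet infinitely many $\Qbar$-isogeny classes.
\end{cor}
\begin{proof}
Over $\Qbar$, only finitely many curves have a given unpolarized Jacobian, by Torelli's theorem and a theorem of Narasimhan and Nori \cite{NN}. Now apply Theorem~\ref{thm:finite}.
\end{proof}

\section{Good reduction above $2$}\label{sec:local}
For $\eta\ne 0$, $\pm 2$ we consider the elliptic curve
\[
E_\eta\;:\;Y^2=X(X^2+4X+\eta^2).
\]
Its invariants are
\begin{equation}\label{eqn:inv}
c_4=16(16-3\eta^2),\qquad \Delta=64\eta^4(4-\eta^2),\qquad
j=\frac{64(16-3\eta^2)^3}{\eta^4(4-\eta^2)}.
\end{equation}
In this section $F$ is a finite extension of $\Q_2$ and $M$ is its maximal unramified extension, with valuation $\upsilon$ normalized by $\upsilon(2)=1$. For $x$, $y\in M^\times$ we write $x\sim y$ if $x/y$ is a square in $M$. Note that $M$ contains the cube roots of unity, so $-3\sim 1$.

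\begin{lem}\label{lem:squares}
\begin{enumerate}[(i)]
\item If $x$, $y$ are units of $M$ with $x\equiv y\pmod 4$, then $x\sim y$.
\item If $b\in M$ and $\upsilon(b)\ge -1/2$, then $1+4b\sim 1+4b^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x/y=1+4a$ with $a$ integral. As $M$ is henselian with algebraically closed residue field, $a=z^2+z$ for some $z\in M$. Then $x/y=(1+2z)^2$, proving (i). In (ii), the element $1+2b$ is a unit and
\[
(1+4b)(1+4b^2)=(1+2b)^2+16b^3\equiv(1+2b)^2\pmod 4,
\]
so (i) applies.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $\eta\in F$ satisfy $0\le\upsilon(\eta)\le 1/2$. Suppose that
\begin{equation}\label{eqn:criterion}
(1-\omega)\left(1+\frac{4\omega^2}{\eta^2}\right)\sim 1
\end{equation}
for both primitive cube roots of unity $\omega$. Then some quadratic twist of $E_\eta$ over $F$ has good reduction.
\end{lem}
\begin{proof}
Write $E=E_\eta$. We first show that the $X$-coordinates of its points of order $3$ belong to $M$. Translate $X$ to put $E$ in the form $Y^2=X^3+aX+b$; then $c_4=-48a$ and $\Delta=-16(4a^3+27b^2)$. The $X$-coordinates in question are the roots $x_1,\dotsc,x_4$ of
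\[
X^4+2aX^2+4bX-a^2/3 .
\]
The three numbers $x_1+x_2$, $x_1+x_3$, $x_1+x_4$ have sum $2x_1$ and product $-4b$. So it suffices to show that two of them belong to $M^\times$. Their squares are the roots of the resolvent cubic
\[
Z^3+4aZ^2+\frac{16a^2}{3}Z-16b^2=\Bigl(Z-\frac{c_4}{36}\Bigr)^3+\frac{\Delta}{27}.
\]
Put $t=4/\eta^2$. Then $\upsilon(t)\ge 1$, so $2t\equiv t^2\equiv 0\pmod 4$. The binomial series gives $\rho\in F$ with $\rho^3=1-t$ and $\rho\equiv 1-t/3\equiv 1+t\pmod 4$. By \eqref{eqn:inv},
\[
c_4=-48\eta^2(1-4t/3),\qquad \Delta=(-4\eta^2\rho)^3 .
\]
The roots of the resolvent are therefore
\[
z_\theta=-\frac{4\eta^2}{3}\Bigl(1-\frac{4t}{3}-\theta\rho\Bigr),\qquad \theta^3=1.
\]
The factor $-4\eta^2/3$ is a square in $M$. If $\theta=\omega$ is primitive then, as $\omega^2-1=-\omega-2$,
\[
1-\frac{4t}{3}-\omega\rho\;\equiv\;1-\omega-\omega t\;\equiv\;(1-\omega)(1+\omega^2t)\pmod 4,
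\]
and these are units. Lemma~\ref{lem:squares}(i) and \eqref{eqn:criterion} show that $z_\omega$ and $z_{\omega^2}$ are non-zero squares in $M$. Hence all the $x_i$ belong to $M$.

It follows that each element of inertia sends every point of $E[3]$ to plus or minus itself. So inertia acts on $E[3]$ through a character $\chi$ with values in $\{\pm 1\}$. The group $\Gal(M(E[3])/F)$ is an extension of $\Gal(M/F)\cong\widehat\Z$ by a group of order at most $2$. Such an extension is central and split, so $\chi$ extends to a character of $\Gal(\overline F/F)$ of order at most $2$. Let $E'$ be the twist of $E$ by this character. Then $E'[3]$ is unramified. Moreover $E'$ has potentially good reduction, since $\upsilon(j)=6$ by \eqref{eqn:inv}. These two facts imply that $E'$ has good reduction \cite[\S 2, Corollary 3]{ST}.
\end{proof}

If the twist by $\delta\in F^\times$ has good reduction, then so does the twist by any $\delta'\in F^\times$ with $\delta'\sim\delta$, as the two become isomorphic over an unramified extension.

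\section{Elliptic curves over $\Q_{\infty,2}$ with no bad primes}\label{sec:two}
Let $n\ge 1$, let $F$ be the completion of $\Q_{n,2}$ at its unique prime above $2$, and keep the notation of Section~\ref{sec:local}. For $1\le k\le n$ we have $\upsilon(\eta_k)=2^{-k}$. Each factor in \eqref{eqn:criterion} will turn out to cancel the ramification coming from the other. The key is the next lemma, which moves the second factor down the tower.

\begin{lem}\label{lem:tower}
For every unit $\theta$ of $M$ and every $1\le k\le n$,
\[
1+\frac{4\theta}{\eta_k^2}\;\sim\;1+2\theta^{2^{k-1}}.
\]
\end{lem}
\begin{proof}
For $k=1$ the two sides are equal. Let $1\le k<n$. From $\eta_{k+1}^2=2+\eta_k$ we obtain
\[
\frac{1}{\eta_k}-\frac{1}{\eta_{k+1}^2}=\frac{2}{\eta_k\eta_{k+1}^2},
\]
which has valuation $1-2^{1-k}\ge 0$. The two parts of Lemma~\ref{lem:squares} now give
\[
1+\frac{4\theta}{\eta_{k+1}^2}\;\sim\;1+\frac{4\theta}{\eta_k}\;\sim\;1+\frac{4\theta^2}{\eta_k^2},
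\]
and the lemma follows by induction on $k$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:two}}
Let $n\ge 2$ be even and write $\zeta=\zeta_{2^{n+2}}$. We have $4-\eta_n^2=(\eta_n')^2$, where $\eta_n'=i\zeta+(i\zeta)^{-1}$ is a conjugate of $\eta_n$. So $E_{\eta_n}$ has full $2$-torsion over $\Q_{n,2}$. Both $\eta_n$ and $\eta_n'$ are units away from $2$, so $E_{\eta_n}$ has good reduction away from $2$ by \eqref{eqn:inv}.

Let $\omega$ be either primitive cube root of unity. Since $n$ is even, $\omega^{2^n}=\omega$. Lemma~\ref{lem:tower} with $\theta=\omega^2$ and $k=n$ gives
\[
(1-\omega)\left(1+\frac{4\omega^2}{\eta_n^2}\right)\;\sim\;(1-\omega)(1+2\omega)\;=\;-3\omega^2\;\sim\;1 .
\]
By Lemma~\ref{lem:criterion}, the twist of $E_{\eta_n}$ by some $\delta\in F^\times$ has good reduction. By Lemmas~\ref{lem:coker} and~\ref{lem:odd} we have $C(\Q_{n,2})=0$. So there is some $\delta_n\in\Q_{n,2}^\times$ which is a unit away from $2$ and satisfies $\delta_n\sim\delta$. The twist of $E_{\eta_n}$ by $\delta_n$ has good reduction everywhere.

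The $\eta_n$ are pairwise distinct, and $j$ is a non-constant rational function of $\eta$. We therefore obtain infinitely many $j$-invariants, and by Corollary~\ref{cor:isog} infinitely many $\Qbar$-isogeny classes. \qed

\medskip

\noindent\textbf{Remark.} The parity condition is necessary. For odd $n$ the same computation gives $z_\omega\sim(1-\omega)(1+2\omega^2)=3\omega^2\sim-1$. This is not a square in $M$, because $\Q(\zeta_{2^{n+2}})/\Q_{n,2}$ is ramified above $2$. So no quadratic twist of $E_{\eta_n}$ has good reduction.

\section{Elliptic curves over $K_{\infty,\ell}$ with no bad primes}\label{sec:odd}
In this section $\ell$ is odd. For $n\ge 1$ let
\[
\xi_n=\zeta_{15\ell^n}+\zeta_{15\ell^n}^{-1},\qquad k_n=\Q(\xi_n).
\]
The $k_n$ are the layers of the cyclotomic $\Z_\ell$-extension of $k_1$, and they contain $\phi=(1+\sqrt5)/2$. The numbers $4-\phi$ and $3+\phi$ are totally positive, with product $11$. Put
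\[
L_n=k_n\bigl(\sqrt{4-\phi},\,\sqrt{3+\phi}\bigr).
\]
This field is totally real, and $L_{n+1}/L_n$ has degree $\ell$ and is unramified above $2$. We shall use the following theorem \cite{Washington2}.

\begin{theorem}[Washington]
Let $p\ne\ell$ be a prime. In the cyclotomic $\Z_\ell$-extension of an abelian number field, the $p$-parts of the class numbers of the layers are bounded.
\end{theorem}

\begin{lem}\label{lem:stable}
There is an integer $n_0$ such that the natural map $C(L_{n_0})\to C(L_n)$ is surjective for all $n\ge n_0$.
\end{lem}
\begin{proof}
We first bound $r(L_n)$. If $h_n$ is the class number of $\Q(\zeta_{15\ell^n})$ then $r(k_n)\le 1+\ord_2(h_n)$, which is bounded by Washington's theorem. Let $H$ be the compositum of the quadratic extensions of $L_n$ that are unramified at all finite primes. Then $H/k_n$ is Galois, and its group $G$ is a $2$-group. The finite primes of $k_n$ that ramify in $H$ divide $22$, so their number is bounded independently of $n$. Their inertia groups have order at most $4$. The Frattini quotient of $G$, modulo the images of these inertia groups, has dimension at most $r(k_n)$. So $G$ has a bounded number of generators. The same is then true of its subgroup $\Gal(H/L_n)$, which has index at most $4$. Thus $r(L_n)$ is bounded, and by Lemma~\ref{lem:coker} so is $\dim C(L_n)$.

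The global and local norms induce a map $C(L_{n+1})\to C(L_n)$. Its composition with $C(L_n)\to C(L_{n+1})$ is the $\ell$-th power map on $C(L_n)$, which is the identity. The maps $C(L_n)\to C(L_{n+1})$ are therefore injective, and so are bijective for large $n$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:all}}
For $\ell=2$ take $K=\Q$ and use Theorem~\ref{thm:two}. Let $\ell$ be odd, and let $n_0$ be as in Lemma~\ref{lem:stable}. By weak approximation there are finitely many totally positive elements of $L_{n_0}$ that represent all the square classes in all the completions of $L_{n_0}$ above $2$. Let $K$ be obtained from $L_{n_0}$ by adjoining their square roots. Then $K$ is totally real, and $KL_n\subset K_{\infty,\ell}$ for all $n$.

Let $n\ge n_0$ and consider $E_{\xi_n}$ over $L_n$. Lemma~\ref{lem:unit}, with $\beta=i$ and $\beta=\pm1$, shows that $\xi_n$ and $\xi_n\mp2$ are units. So $E_{\xi_n}$ has good reduction away from $2$. Let $\fp\mid 2$ be a prime of $L_n$. As
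\[
(\phi+1)^2+(\phi+1)+1=4(\phi+1),
\]
Hensel's lemma gives a primitive cube root of unity $\omega\in M_\fp$ with $\omega\equiv\phi+1\pmod 4$. Then
\[
1-\omega\equiv 4-\phi,\qquad 1-\omega^2\equiv 3+\phi\pmod 4 .
\]
By Lemma~\ref{lem:squares}(i), both $1-\omega$ and $1-\omega^2$ are squares in $M_\fp$. So is the second factor in \eqref{eqn:criterion}, since $\xi_n$ is a unit. Lemma~\ref{lem:criterion} now provides $\delta_\fp\in L_{n,\fp}^\times$ such that the twist of $E_{\xi_n}$ by $\delta_\fp$ has good reduction.

By Lemma~\ref{lem:stable}, the class of $(\delta_\fp)_\fp$ in $W(L_n)$ is the product of an element $\delta\in U(L_n)$ and a class coming from $W(L_{n_0})$. The latter becomes trivial over $K$. Hence the twist of $E_{\xi_n}$ by $\delta$ has good reduction everywhere over $KL_n$. The $\xi_n$ are pairwise distinct, so there are infinitely many $j$-invariants, and Corollary~\ref{cor:isog} completes the proof. \qed

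\subsection*{Proof of Proposition~\ref{prop:obs}}
Suppose $E$ has full $2$-torsion and good reduction everywhere over $L=\Q_{n,\ell}$. The hypothesis on $\ell$ means that $2$ is inert in $L$ \cite[Lemma 2.1]{FKS2}. Take a Weierstrass model that is minimal at $2$, with the usual coefficients $a_i$, $b_i$. If $2\mid a_1$ then $a_3$ is a $2$-adic unit. In that case $b_6$ is a unit and $4$ divides $b_2$ and $2b_4$, so the roots of the $2$-division polynomial $4X^3+b_2X^2+2b_4X+b_6$ have valuation $-2/3$ and cannot lie in $L$. Thus $2\nmid a_1$, and $j(E)$ is a $2$-adic unit.

Choose a Legendre parameter $\lambda\in L$ for $E$ with $\ord_2(\lambda)\ge\ord_2(1-\lambda)=0$. Since
\[
j(E)=\frac{256(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}
\]
is an algebraic integer prime to $2$, we find that $\ord_2(\lambda)=4$, and that $\lambda$ and $1-\lambda$ are units away from $2$. So
\[
16\varepsilon+\delta=1,\qquad \varepsilon,~\delta\in\OO_L^\times .
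\]
Let $\fp$ be the totally ramified prime of $L$ above $\ell$. As observed in \cite{FKS2}, every unit of $L$ is congruent modulo $\fp$ to its norm, which is $\pm1$. Hence $\pm16\pm1\equiv1\pmod\ell$, and $\ell=3$ or $7$. Now $\delta\equiv1\pmod4$, so $L(\sqrt\delta)/L$ is unramified at all finite primes. By Lemma~\ref{lem:odd}, $\delta=\mu^2$ for a unit $\mu$ of $L$. Then $16\varepsilon=1-\mu^2\equiv0\pmod\fp$, a contradiction. \qed

\section{Curves of higher genus over $\Q_{\infty,\ell}$ with few bad primes}\label{sec:curves}
As in \cite{SV}, we place branch points along a Galois orbit of real cyclotomic integers, and tell the resulting curves apart by cross ratios. Let $\ell$ be any prime, let $\Theta$ be the torsion subgroup of $\Z_\ell^\times$, and put $m=\#\Theta/2$. Thus $m=(\ell-1)/2$ for odd $\ell$, and $m=1$ for $\ell=2$. For $n\ge 2$ let
\[
\cZ_n=\{\zeta_{\ell^n}^a+\zeta_{\ell^n}^{-a}\;:\;a\in\Theta\},\qquad
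f_n(X)=\prod_{u\in\cZ_n}(X-u).
\]
The set $\cZ_n$ has $m$ elements. Since $\Q_{\infty,\ell}$ is the subfield of $\bigcup_n\Q(\zeta_{\ell^n})$ fixed by $\Theta$, we have $f_n\in\Q_{\infty,\ell}[X]$.

\begin{lem}\label{lem:cross}
Let $C_n\to\PP^1$ be a sequence of cyclic covers over $\Qbar$, of genus $g\ge2$, and for each $n$ choose four distinct branch points. If their cross ratios take infinitely many values, then the $C_n$ form infinitely many $\Qbar$-isomorphism classes.
\end{lem}
\begin{proof}
A curve of genus $\ge2$ has a finite automorphism group. Up to automorphisms of $\PP^1$, it is therefore a cyclic cover of $\PP^1$ in only finitely many ways, and so accounts for only finitely many cross ratios.
\end{proof}

\begin{lem}\label{lem:vary}
Let $a_1,\dotsc,a_4\in\Theta$ have distinct squares. Then the cross ratio of the four numbers $\zeta_{\ell^n}^{a_i}+\zeta_{\ell^n}^{-a_i}$ takes any given value for only finitely many $n$.
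\end{lem}
\begin{proof}
Embed $\Qbar$ in $\Qbar_\ell$ and put $u_i=(1+T)^{a_i}+(1+T)^{-a_i}\in\Z_\ell[[T]]$. Suppose the value $c$ is taken infinitely often. The power series
\[
(u_1-u_3)(u_2-u_4)-c\,(u_1-u_4)(u_2-u_3)
\]
has bounded coefficients in $\Q_\ell(c)$, and vanishes at $T=\zeta_{\ell^n}-1$ for infinitely many $n$. By the Weierstrass preparation theorem it is zero, so the cross ratio of the $u_i$ is constant. Substitute $1+T=e^s$. Then
\[
u_i-u_j=4\sinh\frac{(a_i+a_j)s}{2}\,\sinh\frac{(a_i-a_j)s}{2},
\]
and from $\log(\sinh x/x)=x^2/6-x^4/180+\cdots$ we get
\[
\log\frac{u_i-u_j}{(a_i^2-a_j^2)s^2}
=\frac{a_i^2+a_j^2}{12}\,s^2-\frac{a_i^4+6a_i^2a_j^2+a_j^4}{1440}\,s^4+\cdots .
\]
Divide the cross ratio by its constant term and take the logarithm. The coefficient of $s^4$ is $-(a_1^2-a_2^2)(a_3^2-a_4^2)/240\ne0$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:one}}
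For $n\ge2$ let $C_n$ be the smooth projective curve over $\Q_{n-1,\ell}$ given by
\[
C_n\;:\;Y^\ell=X(X-1)^{\ell-1}f_n(X).
\]
The right-hand side has degree $\ell+m$, which is prime to $\ell$. So the cover $C_n\to\PP^1$ is totally ramified above the $m+3$ points of $\{0,1,\infty\}\cup\cZ_n$, and unramified elsewhere. Its genus is $(\ell-1)(m+1)/2=(\ell^2-1)/4$.

Let $\fp\nmid\ell$ be a prime of $\Q_{n-1,\ell}$. We claim that the normalization of $\PP^1$, over the local ring at $\fp$, in the function field of $C_n$ is smooth. This may be checked after adjoining $\zeta_{\ell^n}$, which is an unramified base change. Note that $0=\zeta_4+\zeta_4^{-1}$ and $1=\zeta_6+\zeta_6^{-1}$. By Lemma~\ref{lem:unit}, the branch points remain distinct modulo every prime above $\fp$. So locally on $\PP^1$ the right-hand side is either a unit $w$, or is $wt^e$ with $w$ a unit, $t$ a coordinate along a branch section, and $\ell\nmid e$. The normalization is then $Z^\ell=w$ or $Z^\ell=w^{e'}t$, where $ee'\equiv1\pmod\ell$. Both are smooth, as $\ell$ is invertible. Hence $C_n$ has good reduction away from $\ell$.

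The cross ratio of $0$, $1$, $\infty$ and $\zeta_{\ell^n}+\zeta_{\ell^n}^{-1}$ takes infinitely many values. The theorem follows from Lemma~\ref{lem:cross} and Corollary~\ref{cor:isog}. \qed

\subsection*{Proof of Theorem~\ref{thm:hyp}}
As $\ell\le4g+5$, the integer $d=2g+2-m$ is non-negative. For $k\ge0$ the minimal polynomial of $\eta_k$ has degree $2^k$. Writing $d$ in binary, we find a product $h\in\Z[X]$ of distinct such minimal polynomials with $\deg h=d$. For large $n$ the polynomial $hf_n$ is monic and separable of degree $2g+2$, so
\[
D_n\;:\;Y^2=h(X)f_n(X)
\]
is a hyperelliptic curve of genus $g$ over $\Q_{\infty,\ell}$. By Lemma~\ref{lem:unit}, the differences of the roots of $hf_n$ are units away from $2$ and $\ell$. So $D_n$ has good reduction away from $2$ and $\ell$. If $\ell=3$ then $f_n$ is linear, and the roots of unity $\alpha\beta^{\pm1}$ that occur in Lemma~\ref{lem:unit} all have even order. In that case $D_n$ has good reduction away from $2$.

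If $d\ge3$, take three roots of $h$ together with $\zeta_{\ell^n}+\zeta_{\ell^n}^{-1}$; their cross ratio takes infinitely many values. If $d\le2$ then $m\ge2g\ge4$, and Lemma~\ref{lem:vary} supplies four roots of $f_n$ with the same property. In both cases we conclude by Lemma~\ref{lem:cross} and Corollary~\ref{cor:isog}. \qed

\end{document}
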